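\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}

\begin{document}
\title{Hartogs' theorem for systems of holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A10, 32M25, 32S65, 03E25}
\keywords{Separate analyticity, holomorphic vector fields, holomorphic foliations}

\begin{abstract}
We ask when a function that is holomorphic along the integral curves of each of several holomorphic vector fields must be holomorphic. Our main result is that this form of Hartogs' theorem is false for a generic system in every dimension $n\ge3$, even if the fields form a frame. We determine all systems for which it is true when $n\le4$. For foliations in general position it is true exactly when the dimensions of two of them add up to at least $n$. For measurable functions it is true exactly when the fields and their brackets span every tangent space.

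We also exhibit three everywhere independent families of straight lines in $\C^3$ for which Hartogs' theorem is independent of set theory with dependent choice.
\end{abstract}
\maketitle

\section{Introduction}

Let $\X=\{X_1,\dots,X_k\}$ be a system of holomorphic vector fields on a connected complex manifold $M$ of dimension $n$. We call a function \emph{$\X$-holomorphic} if its restriction to every complex integral curve of every $X_j$ is holomorphic. Two classical theorems conclude that such a function is holomorphic. In Forelli's theorem \cite{F} the system consists of the Euler field, and the function has to be smooth at the origin. Kim, Poletsky and Schmalz \cite{KPS} extended it to linearizable diagonal fields whose eigenvalues have positive ratios. For later work see \cite{JKS} and the survey \cite{C}. In Hartogs' theorem \cite{H} the system consists of the coordinate fields, and nothing at all is assumed about the function. Chirka \cite{Ch} carried this theorem over to mutually transversal foliations by holomorphic curves. Two transversal holomorphic foliations of a surface can be straightened simultaneously, but three foliations of a threefold usually cannot. As far as we know, in dimension three and higher the curvilinear theorem has been available only for locally bounded functions, and it has not been known whether boundedness is automatic, as it is for Hartogs.

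We show that it is not. Say that $\X$ has the \emph{Hartogs property} on an open set $U$ if every $\X$-holomorphic function on every open subset of $U$ is holomorphic, and use the same term for systems of foliations. If $X_i$, $X_j$ and $[X_i,X_j]$ are linearly independent at a point for all $i\ne j$, then near this point there is an $\X$-holomorphic function that is unbounded on every open set (Theorem \ref{T:fields}). For $n\ge3$ this condition is generic, however many fields there are. Foliations of dimensions $d_1,\dots,d_k$ in general position have the Hartogs property if and only if $d_i+d_j\ge n$ for some $i\ne j$ (Theorem \ref{T:generic}). For $n\le4$ we prove that a system has the property only when it can be deduced by repeated use of the classical theorem (Theorem \ref{T:four}). In particular, a frame on a threefold has it if and only if two of its fields span an integrable plane field. We do not classify the non-generic systems in dimension five and higher.

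The answer for measurable functions is quite different. For them the Hartogs property is equivalent to H\"ormander's bracket condition (Corollary \ref{C:meas}), so two fields can suffice in any dimension. The same is true for functions with the Baire property. Hence the axiom of choice cannot be avoided in the counterexamples of Section \ref{S:ex}.

The positive results, in Sections \ref{S:chains} and \ref{S:meas}, combine Krener's proof of Chow's theorem \cite{Kr} with a category argument. The main construction occupies Sections \ref{S:inc} and \ref{S:int}. In the absence of doubly ruled surfaces we order all leaves so that each meets the earlier ones in a locally finite family of sets, and then we interpolate on one leaf after another. The set-theoretic device behind the ordering is due to Davies \cite{D}; see \cite{EJM} for its use in partition problems for lines. A second construction, in Section \ref{S:der}, uses derivations of the kind studied by Wilkie \cite{W}.

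\section{Chains of integral curves}\label{S:chains}

All manifolds are second countable. We write $\Delta_\eps$ for the disc $\{|t|<\eps\}$ and $e^{tX}$ for the local flow of $X$. Let $M_0$ be the set of points at which the fields of $\X$ and their iterated Lie brackets span the tangent space. Its complement is an analytic set, so $M_0$ is either empty or connected and dense. The two statements of this section are classical \cite{Kr}.

\begin{Lemma}\label{L:chain}
For $p\in M_0$ there are $Y_1,\dots,Y_n\in\X$, not necessarily distinct, and $\eps>0$ such that for all $q$ near $p$ the Jacobian of
$$\Phi_q(t)=e^{t_nY_n}\circ\dots\circ e^{t_1Y_1}(q),\qquad t\in\Delta_\eps^n,$$
does not vanish identically.
\end{Lemma}

\begin{proof}
Take $\eps$ so small that all chains of $n$ flows with times in $\Delta_\eps$ that start near $p$ are defined and stay in $M_0$. Suppose that $r<n$ and that $Y_1,\dots,Y_r$ are chosen so that the chain of $r$ flows starting at $p$ has rank $r$ at some point. Near that point its image is an $r$-dimensional submanifold of $M_0$. If all fields of $\X$ were tangent to this submanifold, so would be their brackets, which is impossible. Let $Y_{r+1}$ be a field that is not everywhere tangent to it. Then the chain of $r+1$ flows has rank $r+1$ somewhere. After $n$ steps the Jacobian of $\Phi_p$ is non-zero at some $t$, and so is that of $\Phi_q$ for $q$ near $p$.
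\end{proof}

Thus $\Phi_q$ is locally biholomorphic off a proper analytic set. In particular, $\eps$ can be decreased at will, and preimages under $\Phi_q$ of null sets and meagre sets are null and meagre respectively.

\begin{Corollary}\label{C:chow}
For $p\in M_0$ and small $\eps>0$, the endpoints of the chains of $2n$ flows with times in $\Delta_\eps$ that start at $p$ cover a neighborhood of $p$. Any two points of $M_0$ are joined by a chain of integral curves.
\end{Corollary}

\begin{proof}
Let $\Phi_p$ be locally biholomorphic at $s\in\Delta_\eps^n$. The map $t\mapsto e^{-s_1Y_1}\circ\dots\circ e^{-s_nY_n}(\Phi_p(t))$ is locally biholomorphic at $s$ and sends $s$ to $p$. This proves the first statement. The second follows because $M_0$ is connected.
\end{proof}

\section{Measurable $\X$-holomorphic functions}\label{S:meas}

We use Hartogs' lemma in the form of \cite[Lemma 6.1]{KPS}: if a function is holomorphic along a holomorphic vector field and holomorphic on an open set $V$, then it is holomorphic on the union of the maximal integral curves that meet $V$.

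\begin{Lemma}\label{L:bdd}
An $\X$-holomorphic function $f$ on $M$ that is bounded on some non-empty open set is holomorphic on $M_0$.
\end{Lemma}

\begin{proof}
We may assume that $M_0\neq\emptyset$ and that $f$ is bounded on an open set $V\subset M_0$. By the Cauchy estimates, $|f(e^{tX}q)-f(q)|\le C|t|$ for $X\in\X$, small $t$, and $q$ in a compact subset of $V$. Corollary \ref{C:chow} now shows that $f$ is continuous on $V$.

For a test function $\psi$ on $V$ the integral of $f(e^{tX}q)\psi(q)$ with respect to $q$ is holomorphic in $t$. Hence $\overline Xf=0$ on $V$ in the sense of distributions. Since $[\overline X,\overline Y]=\overline{[X,Y]}$, the same equation holds for all iterated brackets. So $\overline\bd f=0$, and $f$ is holomorphic on $V$. By Hartogs' lemma and Corollary \ref{C:chow} it is holomorphic on $M_0$.
\end{proof}

\begin{Lemma}\label{L:borel}
Let $U\subset M_0$ be open, and let $u:U\to[0,1]$ be Lebesgue measurable and continuous along the integral curves of the fields of $\X$. Then $u$ is a Borel function.
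\end{Lemma}

\begin{proof}
Let $u_0:U\to[0,1]$ be a Borel function equal to $u$ almost everywhere. Fix $p\in U$ and take $\Phi_q$ from Lemma \ref{L:chain}, with image in $U$ for all $q$ near $p$. For each such $q$ we have $u\circ\Phi_q=u_0\circ\Phi_q$ almost everywhere. So the mean value $A_\delta(q)$ of $u\circ\Phi_q$ over $\Delta_{\delta_1}\times\dots\times\Delta_{\delta_n}$ is a Borel function of $q$.

The function $u\circ\Phi_q$ is continuous in $t_n$. By dominated convergence, as $\delta_n\to0$ the value $A_\delta(q)$ tends to the mean value of $u(\Phi_q(t_1,\dots,t_{n-1},0))$. The latter function is continuous in $t_{n-1}$, and we can repeat the argument. Thus
$$u(q)=\lim_{\delta_1\to0}\dots\lim_{\delta_n\to0}A_\delta(q),$$
and $u$ is Borel near $p$.
\end{proof}

\begin{Theorem}\label{T:meas}
Let $f$ be an $\X$-holomorphic function on $M$. If on some non-empty open set $|f|$ is Lebesgue measurable or has the Baire property, then $f$ is holomorphic on $M_0$.
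\end{Theorem}

\begin{proof}
We may assume that the open set lies in $M_0$. By Lemma \ref{L:borel}, applied to $|f|/(1+|f|)$, it suffices to treat the case of the Baire property. One of the sets $\{|f|\le m\}$ is then comeagre in a non-empty open set $V\subset M_0$, so that $N=\{q\in V:|f(q)|>m\}$ is meagre. By Lemma \ref{L:bdd} it is enough to show that $N$ is empty.

Suppose that $p\in N$, and take $\Phi_p$ with image in $V$. The set $A=\Phi_p^{-1}(N)$ is meagre. By the Kuratowski--Ulam theorem its section at $t_1$ is meagre for all $t_1$ outside a meagre set. Since $f$ is continuous along $Y_1$, we can choose such a $t_1$ with $e^{t_1Y_1}p\in N$. In the same way we choose $t_2$ so that the section of $A$ at $(t_1,t_2)$ is meagre and $e^{t_2Y_2}e^{t_1Y_1}p\in N$, and so on. At the last step we obtain $t\notin A$ with $\Phi_p(t)\in N$, a contradiction.
\end{proof}

\begin{Corollary}\label{C:meas}
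Every measurable $\X$-holomorphic function on every open subset of $M$ is holomorphic if and only if $M_0=M$.
\end{Corollary}

\begin{proof}
Sufficiency is Theorem \ref{T:meas}. If $p\notin M_0$, then by Nagano's theorem \cite{N} a submanifold of positive codimension through $p$ is tangent to all fields of $\X$. Its characteristic function is $\X$-holomorphic near $p$.
\end{proof}

\section{Incidences of leaves}\label{S:inc}

Let $\pi_i:M\to N_i$, $1\le i\le k$, be holomorphic submersions. The non-empty fibers of $\pi_i$ are called the \emph{leaves of type $i$}. We identify them with the points of $\pi_i(M)$, and we denote by $\Lambda$ the disjoint union of the sets $\pi_i(M)$. Put
$$\pi_{ij}=(\pi_i,\pi_j),\qquad I_{ij}=\pi_{ij}(M)\subset N_i\times N_j.$$
Two leaves $x\in N_i$ and $y\in N_j$ meet exactly when $(x,y)\in I_{ij}$.

\begin{Definition}
The submersions $\pi_i$ and $\pi_j$ are \emph{skew} if $\pi_{ij}$ is a submersion onto a locally closed complex submanifold $I_{ij}$, and $I_{ij}$ contains no product $a(\Delta_1)\times b(\Delta_1)$ of two non-constant holomorphic discs. Two foliations are skew at a point if near it they are given by skew submersions.
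\end{Definition}

Skewness is preserved under restriction to open subsets and under pull-back by submersions. A \emph{doubly ruled surface} for foliations $\F$ and $\G$ is a holomorphic immersion $\sigma(s,t)$ of a bidisc such that $\bd\sigma/\bd t$ is tangent to $\F$ and $\bd\sigma/\bd s$ is tangent to $\G$.

\begin{Lemma}\label{L:skew}
If $\pi_{ij}$ is an embedding and the two foliations have no doubly ruled surface, then $\pi_i$ and $\pi_j$ are skew. In particular, the foliations of two vector fields $X$ and $Y$ are skew at every point where $X\wedge Y\wedge[X,Y]\ne0$.
\end{Lemma}

\begin{proof}
A product of discs in $I_{ij}$ gives the map $\sigma(s,t)=\pi_{ij}^{-1}(a(s),b(t))$. This is a doubly ruled surface near any point where $a'\ne0$ and $b'\ne0$. For the second statement, $\pi_{ij}$ is an embedding near a point where $X\wedge Y\ne0$. The fields $X$ and $Y$ are tangent to any doubly ruled surface, hence so is $[X,Y]$, and $X\wedge Y\wedge[X,Y]$ vanishes on it.
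\end{proof}

For $i\ne j$ and a non-empty finite set $S$ of leaves of type $j$, let $T_i(S)\subset N_i$ be the set of leaves of type $i$ that meet all members of $S$. We call $K\subset\Lambda$ \emph{full} if, whenever $S\subset K$, it contains all isolated points of $T_i(S)$. Each $T_i(S)$ has at most countably many isolated points. Hence every $A\subset\Lambda$ lies in a smallest full set $\langle A\rangle$, whose cardinality is at most $|A|+\aleph_0$. The union of an increasing chain of full sets is full.

\begin{Lemma}\label{L:finite}
Suppose that the $\pi_i$ are pairwise skew. If $K$ is full and $L$ is a leaf not in $K$, then the family of sets $L\cap L'$, $L'\in K$, is locally finite in $M$.
\end{Lemma}

\begin{proof}
Let $L$ be the leaf $x_0$ of type $i$. If the assertion fails, there are $j\ne i$ and a sequence $p_m\in L$ converging to a point $p_0\in L$ such that the leaves $y_m=\pi_j(p_m)$ are distinct and belong to $K$. They converge to $y_0=\pi_j(p_0)$, and $(x_0,y_0)\in I_{ij}$. Choose a neighborhood $P\times Q$ of $(x_0,y_0)$ in which $I_{ij}$ is the zero set of a holomorphic map $h$. We may assume that all $y_m$ lie in $Q$. Put
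$$A_r=T_i(\{y_1,\dots,y_r\})\cap P=\{x\in P:\ h(x,y_1)=\dots=h(x,y_r)=0\}.$$
These are decreasing analytic sets containing $x_0$. Since $K$ is full and $x_0\notin K$, the point $x_0$ is not isolated in any $A_r$.

By the Noetherian property the germs of the $A_r$ at $x_0$ stabilize, and the limit germ has positive dimension. So there is a non-constant holomorphic disc $a:\Delta_1\to P$ such that, for each $m$, we have $h(a(s),y_m)=0$ for small $s$, and therefore for all $s$. The analytic set
$$\{y\in Q:\ h(a(s),y)=0\text{ for all }s\in\Delta_1\}$$
contains every $y_m$. It is therefore not discrete, and it contains a non-constant disc $b$. Then $a(\Delta_1)\times b(\Delta_1)\subset I_{ij}$, contrary to skewness.
\end{proof}

The next lemma is Davies' argument \cite{D}. It makes no use of the continuum hypothesis.

\begin{Lemma}\label{L:order}
Every full set $K$ has a well-ordering in which the predecessors of each $L\in K$ are covered by one finite set and finitely many full sets that do not contain $L$.
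\end{Lemma}

\begin{proof}
We use induction on the cardinality $\kappa$ of $K$. A countable set can be ordered so that each element has finitely many predecessors. Let $\kappa$ be uncountable, write $K=\{L_\eta:\eta<\kappa\}$, and put $K_\xi=\langle\{L_\eta:\eta<\xi\}\rangle$ for $\xi<\kappa$. These full sets have cardinality less than $\kappa$ and increase with $\xi$. Moreover $K_0=\emptyset$, and $K_\xi=\bigcup_{\eta<\xi}K_\eta$ for limit $\xi$. So each $L\in K$ lies in $K_{\xi+1}\setminus K_\xi$ for exactly one $\xi$.

Order each $K_{\xi+1}$ by the induction hypothesis. Order $K$ first by $\xi$, and within $K_{\xi+1}\setminus K_\xi$ by the order of $K_{\xi+1}$. A predecessor of $L\in K_{\xi+1}\setminus K_\xi$ either lies in the full set $K_\xi$, which does not contain $L$, or precedes $L$ in $K_{\xi+1}$.
\end{proof}

\section{Interpolation along leaves}\label{S:int}

\begin{Theorem}\label{T:int}
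Let $M$ be a Stein manifold and let $\pi_1,\dots,\pi_k$ be pairwise skew submersions. Suppose that for any leaves $L,L',L''$ the sets $L\cap L'$ and $L\cap L''$ are disjoint or one contains the other. Let $E\subset M$ meet every leaf in a closed discrete set. Then every function on $E$ extends to a function on $M$ that is holomorphic on every leaf.
\end{Theorem}

\begin{proof}
The set $\Lambda$ is full. Well-order it by Lemma \ref{L:order}. We define the extension $f$ by transfinite recursion. Suppose that $f$ is defined on $E$ and on all leaves preceding $L$, and is holomorphic on each of these leaves. The part of $L$ on which $f$ is already defined is
$$S_L=(E\cap L)\cup\bigcup_{L'<L}(L\cap L').$$
By Lemmas \ref{L:finite} and \ref{L:order}, the non-empty sets $L\cap L'$ with $L'<L$ form a locally finite family. Each of them is a fiber of some $\pi_{ij}$, so it is a closed submanifold, and $f$ is holomorphic on it. Those that pass through a given point are nested. Hence near each of its points $S_L$ coincides either with one of these submanifolds or with a single point.

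Thus $S_L$ is a closed submanifold of the Stein manifold $L$, with components of various dimensions, and $f$ is holomorphic on $S_L$. By Cartan's Theorem B, $f|_{S_L}$ extends to a holomorphic function on $L$. We take one such extension as the definition of $f$ on $L$.
\end{proof}

\begin{Corollary}\label{C:wild}
Let $\F_1,\dots,\F_k$ be holomorphic foliations of dimensions less than $n$ that are pairwise skew at $p$. Suppose that for each $i$ the distributions $\F_i\cap\F_j$, $j\ne i$, are totally ordered by inclusion. Then on some neighborhood of $p$ there is a function that is holomorphic on all leaves and unbounded on every non-empty open set.
\end{Corollary}

\begin{proof}
Near $p$ the foliations are given by pairwise skew submersions $\pi_i$, and each $\pi_{ij}$ has connected fibers in a suitable neighborhood of $p$. Take a coordinate ball $B$ around $p$ inside all these neighborhoods. If $\F_i\cap\F_j\subset\F_l$, then $\pi_l$ is constant on the fibers of $\pi_{ij}$ in $B$. So the hypotheses of Theorem \ref{T:int} on the leaves hold in $B$.

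Let $V_1,V_2,\dots$ be a base of non-empty open subsets of $B$. Leaves are nowhere dense, so we can choose $p_m\in V_m$ outside all leaves through $p_1,\dots,p_{m-1}$. The set $E=\{p_m\}$ meets each leaf at most once. Extend the function $p_m\mapsto m$.
\end{proof}

\section{Derivations}\label{S:der}

When the fields do not span the tangent space, no skewness is needed and a counterexample is given by a formula. It rests on the following fact, in the spirit of \cite{W}.

\begin{Lemma}\label{L:der}
Let $\mathcal H$ be a finite set of holomorphic functions, each defined on an open subset of some $\C^r$. For every $c\in\C$ outside a countable set there is a map $D:\C\to\C$ such that $Dc=1$, $D=0$ on $\mathbb Q(i)$, and
$$D(h(a))=\sum_l\frac{\bd h}{\bd a_l}(a)\,Da_l$$
for all $h\in\mathcal H$ and all $a$ in the domain of $h$.
\end{Lemma}

\begin{proof}
Consider the complex vector space with a basis of symbols $[a]$, $a\in\C$. Let $R$ be the subspace generated by the vectors $[q]$, $q\in\mathbb Q(i)$, and $[h(a)]-\sum_l(\bd h/\bd a_l)(a)[a_l]$. If $[c]\notin R$, a linear functional that vanishes on $R$ and equals $1$ at $[c]$ gives $D$.

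Suppose that $[c]\in R$. Write $[c]$ as a combination of linearly independent generators, and let $c_1=c,c_2,\dots,c_m$ be the distinct numbers occurring in them. Identify $[c_j]$ with $du_j$, where $u_1,\dots,u_m$ are coordinates on $\C^m$. Each generator is then the differential at $(c_1,\dots,c_m)$ of a function
$$u_j-q\qquad\text{or}\qquad u_{j_0}-h(u_{j_1},\dots,u_{j_r})$$
that vanishes there. The set where these functions vanish and have independent differentials is a complex manifold, and $c$ is a critical value of $u_1$ on it. A holomorphic function on a manifold is constant on each irreducible component of its critical set, so it has at most countably many critical values. There are only countably many finite systems of functions of the above form. Hence $[c]\in R$ for only countably many $c$.
\end{proof}

\begin{Theorem}\label{T:span}
If the vectors $X_1(p),\dots,X_k(p)$ do not span $T_pM$ for any $p$, then $\X$ does not have the Hartogs property on any non-empty open set.
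\end{Theorem}

\begin{proof}
Every non-empty open set contains a coordinate ball $B$ on which there is a holomorphic form $\theta=\sum\theta_l\,dz_l$ that annihilates all $X_j$ and has $\theta_n\ne0$. Let $\mathcal H$ consist of the components of the local flows $\varphi_j(t,q)=e^{tX_j}q$ in $B$. Choose $p\in B$ such that $p_1,\dots,p_{n-1}\in\mathbb Q(i)$ and Lemma \ref{L:der} applies to $c=p_n$. Write $Dz=(Dz_1,\dots,Dz_n)$ and define
$$f(z)=\theta_z(Dz).$$
For $z=\varphi_j(t,q)$ we have $Dz=X_j(z)\,Dt+\bd_q\varphi_j(t,q)\,Dq$. The form $\theta$ annihilates the first term, so
$$f(\varphi_j(t,q))=\theta_{\varphi_j(t,q)}\bigl(\bd_q\varphi_j(t,q)\,Dq\bigr).$$
This is holomorphic in $t$, and thus $f$ is $\X$-holomorphic. But $f$ vanishes on the dense set $B\cap\mathbb Q(i)^n$, while $f(p)=\theta_n(p)\ne0$.
\end{proof}

\section{The Hartogs property}\label{S:hp}

The classical theorem takes the following invariant form.

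\begin{Lemma}\label{L:two}
Two holomorphic foliations $\F$ and $\G$ with $\F+\G=TM$ have the Hartogs property.
\end{Lemma}

\begin{proof}
The conormal bundles of $\F$ and $\G$ meet only in the zero section. So local first integrals of $\F$ and of $\G$ together form part of a coordinate system. Each coordinate line lies in a leaf of $\F$ or of $\G$, and Hartogs' theorem applies.
\end{proof}

A foliation is locally spanned by coordinate fields, and a function that is holomorphic along these fields is holomorphic on the leaves. So Theorem \ref{T:span} settles the case of two foliations in every dimension.

\begin{Corollary}
Two holomorphic foliations have the Hartogs property on some non-empty open set if and only if their tangent spaces span $T_pM$ at some point $p$.
\end{Corollary}

We turn to larger systems.

\begin{Theorem}\label{T:fields}
Let $k\ge2$, and suppose that $X_i\wedge X_j\wedge[X_i,X_j]\ne0$ at $p$ for all $i\ne j$. Then on some neighborhood of $p$ there is an $\X$-holomorphic function that is unbounded on every non-empty open set.
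\end{Theorem}

\begin{proof}
The foliations are pairwise skew at $p$ by Lemma \ref{L:skew}, and their pairwise intersections are zero. Apply Corollary \ref{C:wild}.
\end{proof}

For $n\ge3$ the hypothesis defines a non-empty Zariski open set of $1$-jets of systems at $p$. For $k=n$ this set includes jets of frames arbitrarily close to the coordinate frame.

\begin{Theorem}\label{T:generic}
Let $1\le d_i\le n-1$ for $1\le i\le k$, and let $\pi_i$ be any holomorphic maps from a neighborhood $U$ of $p\in\C^n$ to $\C^{n-d_i}$. For almost every choice of polynomial maps $P_i:\C^n\to\C^{n-d_i}$ of degree at most $2n+1$, the maps $\pi_i+P_i$ are submersions near $p$, and their foliations have the Hartogs property near $p$ if and only if $d_i+d_j\ge n$ for some $i\ne j$.
\end{Theorem}

\begin{proof}
For almost every choice the differentials at $p$ are surjective and their kernels are pairwise in general position. If $d_i+d_j\ge n$, Lemma \ref{L:two} applies. Suppose that $d_i+d_j<n$ for all $i\ne j$. Then near $p$ the foliations have zero pairwise intersections. By Lemma \ref{L:skew} and Corollary \ref{C:wild} it suffices to show that, for a fixed pair $i\ne j$ and almost every $(P_i,P_j)$, there is no doubly ruled surface.

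Put $m=2n+1$. The $m$-jets at $0$ of immersions $\sigma$ from $\C^2$ to $U$ form a manifold $J$ of dimension $n(m+1)(m+2)/2$. For a doubly ruled surface, the Taylor coefficients of degree less than $m$ of
$$\frac{\bd}{\bd t}\bigl((\pi_i+P_i)\circ\sigma\bigr)\qquad\text{and}\qquad\frac{\bd}{\bd s}\bigl((\pi_j+P_j)\circ\sigma\bigr)$$
vanish. Fix an element of $J$. Since $\sigma$ is an immersion, every $m$-jet in $(s,t)$ is the jet of $P\circ\sigma$ for a polynomial $P$ of degree at most $m$. So we have imposed $(2n-d_i-d_j)\,m(m+1)/2$ independent affine conditions on $(P_i,P_j)$. This number exceeds $\dim J$, because $2n-d_i-d_j\ge n+1$ and $(n+1)m>n(m+2)$. The solutions $(\sigma,P_i,P_j)$ therefore form a manifold whose dimension is smaller than that of the space of pairs $(P_i,P_j)$. Its projection to that space has measure zero.
\end{proof}

For special systems Lemma \ref{L:two} can be applied repeatedly.

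\begin{Definition}
A foliation on an open subset of $M$ is \emph{derived} from $\X$ if it is obtained from the line fields of the $X_j$ by finitely many of the following operations: restricting to an open subset, passing to a subfoliation, and forming the sum of two foliations when this sum is an integrable distribution of constant rank.
\end{Definition}

By Lemma \ref{L:two}, applied within the leaves of each sum, an $\X$-holomorphic function is holomorphic on the leaves of every derived foliation. Up to dimension four there is no other source of the Hartogs property. Recall from Corollary \ref{C:meas} that the condition $M_0=M$ is necessary for it.

\begin{Theorem}\label{T:four}
Let $n\le4$ and $M_0=M$. The system $\X$ has the Hartogs property on $M$ if and only if every non-empty open set has a non-empty open subset on which the whole tangent bundle is derived from $\X$.
\end{Theorem}

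\begin{proof}
If the condition holds, an $\X$-holomorphic function on a connected open set is holomorphic on some open subset of it, and then everywhere by Lemma \ref{L:bdd}.

Conversely, let $U$ be a non-empty open set such that the tangent bundle is not derived on any non-empty open subset of $U$. We shrink $U$ freely to non-empty connected open subsets. By Theorem \ref{T:span} we may assume that the $X_j$ span the tangent space at every point of $U$. After discarding zero fields we may also assume that they have no zeros. A derived foliation of dimension $n-1$ and a transversal $X_j$ would give the tangent bundle. So all derived foliations on open subsets of $U$ have dimension at most $n-2\le2$.

We define foliations $\G_1,\dots,\G_k$ in turn. If on some open subset of $U$ the field $X_j$ is tangent to a derived foliation of dimension two, we replace $U$ by this subset and call that foliation $\G_j$. Otherwise $\G_j$ is the line field of $X_j$. We delete repetitions and shrink $U$ so that all intersections $\G_i\cap\G_j$ have constant rank. A function holomorphic on the leaves of all $\G_j$ is $\X$-holomorphic, so it remains to verify the hypotheses of Corollary \ref{C:wild}. There are three kinds of pairs, and the last two occur only for $n=4$.

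1) Both $\G_i$ and $\G_j$ are line fields. By the choice of $\G_j$ their sum is not integrable. After shrinking $U$ they are skew by Lemma \ref{L:skew}.

2) $\dim\G_i=2$ and $\dim\G_j=1$. By the choice of $\G_j$ the intersection is zero. The distribution $\mathcal E=\G_i+\G_j$ has rank $n-1$, so it is not integrable. After shrinking $U$, the bundle map $\G_i\to TM/\mathcal E$ given by $Y\mapsto[Y,X_j]$ vanishes nowhere. Let the vector field $Y_0$ span its kernel. The line field of $Y_0$ is a subfoliation of $\G_i$, hence derived. By the choice of $\G_j$ we may shrink $U$ so that $Y_0\wedge X_j\wedge[Y_0,X_j]$ vanishes nowhere.

A doubly ruled surface for $\G_i$ and $\G_j$ would be tangent to $X_j$ and to a non-vanishing local section $Y$ of $\G_i$. Along the surface $[Y,X_j]$ would lie in $\mathcal E$, so $Y$ would be proportional to $Y_0$ there. Then $Y_0$, $X_j$ and $[Y_0,X_j]$ would all be tangent to the surface, which is impossible. So $\G_i$ and $\G_j$ are skew.

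3) $\dim\G_i=\dim\G_j=2$. Their sum is not the tangent bundle, so $H_{ij}=\G_i\cap\G_j$ is a line field, and the distribution $\G_i+\G_j$ of rank three is not integrable. Locally $\G_i$ and $\G_j$ are the pull-backs of two line fields on the leaf space of $H_{ij}$, and the sum of these line fields is not integrable. After shrinking $U$, Lemma \ref{L:skew} shows that $\G_i$ and $\G_j$ are skew. Moreover, the bracket induces on $\G_i+\G_j$ a nowhere vanishing skew-symmetric form with values in the normal bundle. Its kernel is a line field containing $H_{ij}$, so it is $H_{ij}$. Thus $H_{ij}$ is determined by $\G_i+\G_j$.

Finally, let $\G_i,\G_j,\G_l$ be distinct and two-dimensional, and suppose that $H_{ij}\ne H_{il}$ on some open set. There $H_{jl}$ is not contained in $\G_i$, since otherwise it would equal both $H_{ij}$ and $H_{il}$. Hence
$$\G_i+\G_j=\G_i+H_{jl}=\G_i+\G_l,$$
and so $H_{ij}=H_{il}$, a contradiction. Therefore, for each $i$, all non-zero intersections $\G_i\cap\G_j$ coincide, and Corollary \ref{C:wild} applies.
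\end{proof}

\begin{Corollary}
Let $n=3$ and $M_0=M$. The system $\X$ has the Hartogs property if and only if there are $i,j,l$ such that
$$X_i\wedge X_j\wedge[X_i,X_j]\equiv0\qquad\text{and}\qquad X_i\wedge X_j\wedge X_l\not\equiv0.$$
\end{Corollary}

\begin{proof}
If such indices exist, then near every point where $X_i\wedge X_j\wedge X_l\ne0$ two sums give the tangent bundle. Conversely, suppose that the tangent bundle is derived on some open set. The first step that produces a foliation of dimension greater than one adds the line fields of some $X_i$ and $X_j$. This gives the first identity on an open set, hence on $M$. All derived foliations lie in the span of $\X$, so some $X_l$ is somewhere transversal to $X_i$ and $X_j$.
\end{proof}

\section{Two counterexamples}\label{S:ex}

Fix $\eps\ne0$ and consider on $\C^3$ the frame
$$X_1=\bd_x-\eps y\,\bd_z,\qquad X_2=\bd_y+\eps x\,\bd_z,\qquad X_3=X_1+X_2+\bd_z.$$
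Its integral curves are straight lines, namely the fibers of
\begin{gather*}
\pi_1=(y,\ z+\eps xy),\qquad \pi_2=(x,\ z-\eps xy),\\
\pi_3=\bigl(x-y,\ z-x-\eps x(x-y)\bigr).
\end{gather*}
Each $\pi_{ij}$ is an embedding, because $x,y,z$ are polynomials in its components. For $i\ne j$ we have $[X_i,X_j]=\pm2\eps\,\bd_z$, which is nowhere in the span of $X_i$ and $X_j$. So there are no doubly ruled surfaces, and Theorem \ref{T:int} applies on all of $\C^3$.

Here the extension can even be taken polynomial on every line. Since $\bd_z$ commutes with the frame, the commutator of $e^{sX_i}$ and $e^{tX_j}$ is the translation by $\pm2\eps st$ in $z$. A closed quadrilateral with sides alternately of types $i$ and $j$ projects to a parallelogram in the $(x,y)$-plane. It therefore comes from such a commutator, and $st=0$. Thus two lines of one type have at most one common transversal of another type, and a line outside a full set meets at most two of its members. With $E$ chosen as in Corollary \ref{C:wild}, all sets $S_L$ in the proof of Theorem \ref{T:int} are finite, and we may use Lagrange interpolation. We obtain \emph{a function on $\C^3$ that is a polynomial on every line of the three families and is unbounded on every non-empty open set}. For $\eps=0$ the frame is constant, and no such function exists.

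By Theorem \ref{T:meas} this function is not measurable, and does not have the Baire property, on any non-empty open set. The part of that theorem concerning the Baire property uses only the axiom of dependent choice (DC). Shelah \cite{S} proved that if ZF is consistent, then so is ZF${}+{}$DC together with the statement that every set of reals has the Baire property. In that theory every function holomorphic along $X_1,X_2,X_3$ is holomorphic. Hence, if ZF is consistent, Hartogs' theorem for this frame can be neither proved nor refuted in ZF${}+{}$DC.

The second example illustrates Theorem \ref{T:span}. The fields $\bd_y$ and $\bd_x+y\,\bd_z$ on $\C^3$ satisfy the bracket condition everywhere. Let $D$ be a non-zero derivation of the field $\C$, and put
$$f(x,y,z)=Dz-y\,Dx.$$
The Leibniz rule gives
\begin{align*}
f(x,y+t,z)&=f(x,y,z)-t\,Dx,\\
f(x+t,y,z+yt)&=f(x,y,z)+t\,Dy.
\end{align*}
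So $f$ is affine on every integral curve of both fields. It vanishes on $\mathbb Q(i)^3$ but not identically, and therefore it is not continuous.

\begin{thebibliography}{EJM}
\bibitem[Ch]{Ch} E. M. Chirka, \emph{Variations of Hartogs' theorem}, Proc. Steklov Inst. Math. \textbf{253} (2006), 212--220.
\bibitem[C]{C} Y.-W. L. Cho, \emph{A survey on generalizations of Forelli's theorem and related pluripotential methods}, arXiv:2211.16874.
\bibitem[D]{D} R. O. Davies, \emph{Covering the plane with denumerably many curves}, J. London Math. Soc. \textbf{38} (1963), 433--438.
\bibitem[EJM]{EJM} P. Erd\H os, S. Jackson, R. D. Mauldin, \emph{On infinite partitions of lines and space}, Fund. Math. \textbf{152} (1997), 75--95.
\bibitem[F]{F} F. Forelli, \emph{Pluriharmonicity in terms of harmonic slices}, Math. Scand. \textbf{41} (1977), 358--364.
\bibitem[H]{H} F. Hartogs, \emph{Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen}, Math. Ann. \textbf{62} (1906), 1--88.
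\bibitem[JKS]{JKS} J.-C. Joo, K.-T. Kim, G. Schmalz, \emph{On the generalization of Forelli's theorem}, Math. Ann. \textbf{365} (2016), 1187--1200.
\bibitem[KPS]{KPS} K.-T. Kim, E. Poletsky, G. Schmalz, \emph{Functions holomorphic along holomorphic vector fields}, J. Geom. Anal. \textbf{19} (2009), 655--666; arXiv:0811.1093.
\bibitem[Kr]{Kr} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.
\bibitem[N]{N} T. Nagano, \emph{Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan \textbf{18} (1966), 398--404.
\bibitem[S]{S} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. \textbf{48} (1984), 1--47.
\bibitem[W]{W} A. J. Wilkie, \emph{Some local definability theory for holomorphic functions}, in: Model Theory with Applications to Algebra and Analysis, Vol. 1, London Math. Soc. Lecture Note Ser. \textbf{349}, Cambridge Univ. Press, 2008, 197--213.
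\end{thebibliography}

\end{document}
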